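\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ma}{\mathrm{Ma}}

\begin{document}
\title[The bi-Gaussian moment model across a shock]{The bi-Gaussian moment model across a shock of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical hyperbolic moment models of kinetic theory have no continuous shock profile above a critical Mach number: a spurious jump, called a sub-shock, appears instead. Computations have suggested that closures which are singular at the Maxwellian may be free of this defect. We prove this for the bi-Gaussian five-moment closure of the one-dimensional BGK equation. At every Mach number greater than one, it has a classical shock profile with strictly increasing density and a positive distribution function. The profile is real analytic when the Mach number is at least two.
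\end{abstract}
\maketitle

\section{Introduction}
\subsection{The bi-Gaussian moment model}
A moment method replaces a kinetic equation by finitely many balance laws. Grad \cite{Grad} found that his 13-moment system has no continuous shock profile beyond Mach number $1.65$, and Ruggeri and Boillat \cite{Rug,BR} showed that this is a general feature of dissipative hyperbolic systems with smooth fluxes. McDonald and Torrilhon \cite{MT} later observed numerically that a closing flux which is singular at equilibrium can give smooth profiles for much stronger shocks. It has remained open whether such a singularity can remove the critical Mach number altogether. We show that it does so for a closure in common use.

Consider the BGK equation \cite{BGK} for a one-dimensional gas,
\[
\partial_tf+v\,\partial_xf=\nu\,(\rho\, g_T(v-u)-f),\qquad g_T(v)=(2\pi T)^{-1/2}e^{-v^2/2T}.
\]
Here $\rho$, $u$, $T$ are the density, velocity and temperature of $f$, and the collision frequency $\nu=\nu(\rho,T)$ is positive and real analytic. The moments $m_j=\int v^jf\,dv$ satisfy
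\begin{equation}\label{system}
\partial_tm_j+\partial_xm_{j+1}=\nu\Big(\rho\int v^jg_T(v-u)\,dv-m_j\Big),\qquad 0\le j\le4.
\end{equation}
The bi-Gaussian closure of Chalons, Fox and Massot \cite{CFM}, also called the two-node Gaussian extended quadrature method of moments, computes $m_5$ from the ansatz
\begin{equation}\label{ansatz}
f=\rho_1g_\vartheta(v-v_1)+\rho_2g_\vartheta(v-v_2),\qquad \rho_1,\rho_2,\vartheta>0,\quad v_1<v_2.
\end{equation}
Put $K=2u-v_1-v_2$ and $S=(u-v_1)(v_2-u)$. The temperature and the cumulants $c_j$ of $f/\rho$ are then
\begin{equation}\label{closure}
T=\vartheta+S,\qquad c_3=-KS,\qquad c_4=K^2S-2S^2,\qquad c_5=-K^3S+8KS^2.
\end{equation}
Since $c_4=c_3^2/S-2S^2$ is strictly decreasing in $S$, the parameters of \eqref{ansatz} and $m_5$ are analytic functions of $m=(m_0,\dots,m_4)$ on
\[
\Omega=\{\rho>0,\ T>0,\ c_4>c_3^2/T-2T^2\}\setminus\{c_3=0,\ c_4\ge0\}.
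\]
The closed system is conservative and Galilean invariant, and it is strictly hyperbolic on $\Omega$ \cite{CFLMV,HLY}. The Maxwellians lie on $\partial\Omega$.

\subsection{Main results}
We work in the frame of the shock. The end states are two distinct Maxwellians, with moments $m_j^\pm$, such that $m_j^+=m_j^-$ for $j=1,2,3$. The gas flows to the right, and the Mach number is $\Ma=u_-/\sqrt{3T_-}$.

\begin{theorem}\label{main}
For every $\Ma>1$, the system \eqref{system} with the closure \eqref{closure} has a stationary solution $m\in C^1(\mathbb R;\Omega)$ with the following properties.
\begin{enumerate}
\item The density satisfies $d\rho/dx>0$ on $\mathbb R$.
\item As $x\to\pm\infty$, $m_j(x)\to m_j^\pm$ exponentially fast for $0\le j\le5$.
\item The solution is real analytic outside a finite set, which is empty if $\Ma\ge2$.
\end{enumerate}
\end{theorem}

The singularity of the closure is necessary. The following elementary version of the obstruction in \cite{Rug,BR} needs neither an entropy nor differentiability.

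\begin{proposition}\label{nogo}
Close \eqref{system} by any continuous relation which, for some constant $\lambda$, satisfies
\begin{equation}\label{lip}
|c_5|\le\lambda\,(T|c_3|+T^{1/2}|c_4|)
\end{equation}
near every Maxwellian. If $\Ma$ exceeds a number depending only on $\lambda$, then every continuous stationary solution with $m(-\infty)=m^-$ is constant.
\end{proposition}

\begin{remark}
The closure \eqref{closure} violates \eqref{lip}, because $K$ remains arbitrary as $S\to0$. A state close to the upstream Maxwellian can therefore contain a faint beam of any velocity, and such a beam can run ahead of the shock.
\end{remark}

\begin{remark}
Theorem \ref{main} is an existence result for one velocity dimension. We do not prove uniqueness or stability. The corresponding questions for the maximum entropy closure and for three-dimensional velocities are not settled here.
\end{remark}

\subsection{Difficulties and ideas}
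The conservation laws reduce the problem to a planar system, schematically
\[
J\,\frac{d\rho}{dm_4}=G,
\]
where $J$ vanishes when a characteristic speed is zero. A solution that reaches the sonic set $J=0$ with $G\ne0$ has infinite slope, so a classical profile can cross it only where $G=J=0$. There is no small parameter, and the flux cannot be linearized at the end states.

The first step is to show that, in a suitable region, the sonic set is a single curve on which the vanishing speed is genuinely nonlinear. The zeros of $G$ cut this curve into arcs, and we construct one piece of the profile over each arc. The piece is integrated in the downstream direction if $G>0$ on the arc, and in the upstream direction if $G<0$. With this choice the sonic curve repels it. We never need to count or classify the points $G=J=0$.

The second step is to keep the pieces away from $G=0$. One branch of this set repels them, by the sign argument familiar from planar cooperative systems \cite{Smith}. The other branch does not, and we shield it by a family of barriers on which $c_4/(uc_3)$ is constant. A Riccati equation for the slope then shows that adjacent pieces have a common tangent.

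\subsection{Brief history}
We recall three lines of work.

\noindent(1) Smooth closures: Weiss \cite{Weiss} computed the critical Mach numbers of larger Grad systems, and observed that profiles can pass through interior sonic points. Boillat and Ruggeri \cite{BR} proved that, for systems with a convex entropy, a continuous profile cannot travel faster than the largest characteristic speed of the state ahead. Systems with differential constraints are studied in \cite{MR}. General existence theorems for relaxation profiles \cite{YZ,MTZ} concern small amplitudes and smooth fluxes.

\noindent(2) Singular closures: Junk \cite{Junk} found that the flux of Levermore's maximum entropy system \cite{Lev} is singular at equilibrium. The effect of this singularity on sub-shocks was studied with explicit approximate closures in \cite{MT,ST}. Laplante and Groth \cite{LG} computed shock profiles for the bi-Gaussian closure, and Huang, Li and Yong \cite{HLY} proved its structural stability. These are the works closest to ours. The description of a strong shock by two Maxwellians goes back to Mott-Smith \cite{MS}, who fixed them to be the end states.

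\noindent(3) Regularized closures: Smooth numerical profiles can also be obtained by adding diffusion \cite{TS}. See \cite{Cai,Roohi} for the difficulties that remain in strong shocks.

We know of no earlier proof that a Galilean invariant hyperbolic moment closure has continuous shock profiles at arbitrarily large Mach numbers.

\subsection{Notation}
\begin{itemize}
\item Vector fields act as derivations: $VG$ is the derivative of $G$ along $V$.
\item We write $A\asymp B$ if $A/B$ lies between two positive constants, which may depend on the end states and on $\nu$.
\item Decimal numbers are exact.
\end{itemize}

Section 2 derives the planar system. Section 3 describes its sonic curve, and Section 4 provides the barriers. Theorem \ref{main} is proved in Section 5. The Appendix contains the estimates behind the barriers and the proof of Proposition \ref{nogo}.

\section{Reduction to a planar system}
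\subsection{The strip of states}
For a stationary solution, $m_1,m_2,m_3$ are constant. We choose units in which $m_1=m_2=1$, and write $m_3=1+\kappa$. In terms of $z=T/u^2$ and $Q=-c_3/u^3$, these relations read
\begin{equation}\label{Q}
\rho=1+z,\qquad u=\frac1{1+z},\qquad Q=z(1-z)-\kappa(1+z)^2.
\end{equation}
The end states are the zeros of $Q$,
\[
z_-=\frac1{3\Ma^2}\in\Big(0,\frac13\Big),\qquad z_+=\frac{1-z_-}{1+3z_-}\in\Big(\frac13,1\Big).
\]
Thus $\kappa>0$, and $Q>0$ on $(z_-,z_+)$. We put
\[
d=1-3z,\qquad D=(1+z)Q'(z)=d+2Q.
\]
Write $K=uk$, $S=u^2\sigma$, $\vartheta=u^2\theta$, $n=2\sigma/k$ and $y=k-n$. Then \eqref{closure} becomes
\[
z=\theta+\sigma,\quad \sigma=\tfrac12kn,\quad Q=\tfrac12k^2n,\quad c_4=u^4Qy,\quad c_5=-u^5QE,\quad E=k^2-4kn.
\]
Our phase space is the strip $\Pi=(z_-,z_+)\times\mathbb R$ with coordinates $(z,y)$. The equations $k-n=y$ and $k^2n=2Q(z)$ define positive analytic functions $k,n$ on $\Pi$. A point of $\Pi$ gives a state in $\Omega$ exactly when $\theta>0$. With $X=(1+z)\partial_z$, we have
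\begin{equation}\label{kn}
Xk=Xn=\frac{2D}{k(k+2n)},\qquad \partial_yk=\frac k{k+2n},\qquad \partial_yn=-\frac{2n}{k+2n}.
\end{equation}

\subsection{The profile equation}
The last two equations of \eqref{system} are
\begin{equation}\label{ode}
\frac{dm_4}{dx}=\nu u^2Q,\qquad \frac{dm_5}{dx}=\nu u^3Q\,(4-y).
\end{equation}
So we look for a curve in $\Pi$ on which $m_4$ increases and the form $\omega=dm_5-u(4-y)\,dm_4$ vanishes. Define
\begin{align*}
G&=1-k-n,\qquad P=6z^2+d(y-d)+Q(4-y),\\
F&=d\,(4kn+n^2-4z)+3z(1-z)y+Q\,(10z-6-2y+y^2-2n^2),\\
J&=PG-F.
\end{align*}
With $Q=k^2n/2$, these are polynomials in $(z,k,n)$. A subscript $\theta$ denotes their partial derivative in $z$, or equivalently in $\theta$, at fixed $k$ and $n$.

\begin{lemma}\label{form}
We have $Xm_4=u^3P$, $\partial_ym_4=u^3Q$, $\omega(X)=u^4F$ and $\omega(\partial_y)=u^4QG$.
\end{lemma}
\begin{proof}
Expressing moments by cumulants gives
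\begin{equation}\label{m45}
\begin{split}
m_4&=u^3\big[1+6z+3z^2+Q(y-4)\big],\\
m_5&=u^4\big[1+10z+15z^2+Q(5y-10-10z-E)\big].
\end{split}
\end{equation}
We have $Xu=-u$ and $XQ=D$, and \eqref{kn} gives $\partial_yE=2k$ and $XE=-4D/k$. The first, second and fourth identities follow. Moreover
\[
u^{-4}Xm_5=-4+20z+d(5y-E+2kn)+Q(10+10z-10y+2E+4kn),
\]
and subtracting $(4-y)P$ leaves $F$.
\end{proof}

Hence $\omega$ vanishes on the analytic vector field
\begin{equation}\label{V}
V=QG\,X-F\,\partial_y,\qquad Vz=(1+z)QG,\qquad Vm_4=u^3QJ.
\end{equation}
Its rest points are the points where $G=J=0$.

\subsection{A second form of the vector field}
The sum and product of $v_1/u$ and $v_2/u$ are $s=2-k$ and $p=s-1-\sigma$. Put
\begin{gather*}
\Delta=s^2-4p=k(k+2n),\qquad L=(1+s)\theta-p,\qquad \eta=\theta-p=L-s\theta,\\
N=\theta(s^2+2p)-p^2-3\theta^2.
\end{gather*}
Expansion in $(z,k,n)$ gives the identities
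\begin{gather}
L=k(1-z)-d-s\sigma,\qquad k\theta-z\eta=z(1-z)-Q=\kappa(1+z)^2>0,\label{id1}\\
J=N-2s\theta(3\theta-p)=\theta s^2-(6-k^2)\theta^2-L^2,\label{id2}\\
P-N=(k+2n)(L+s\sigma)+nD.\label{id3}
\end{gather}
Let $X_4=Q^{-1}\partial_y$ and $X_0=X-PX_4$. In the coordinates $(z,m_4)$, these are positive multiples of $\partial_{m_4}$ and $\partial_z$. With $Y=X_0+NX_4$ and $Z=\Delta X_4$,
\begin{equation}\label{V2}
V=Q\,(GX_0+JX_4)=Q\Big(GY+\frac{J-NG}{\Delta}\,Z\Big).
\end{equation}

\begin{lemma}\label{YZ}
We have
\[
Y(\theta,s,p)=\Big(2\theta,\ s+\frac L\sigma,\ \theta+p+\frac L\sigma\Big),\qquad
Z(\theta,s,p)=\Big(1,\ -\frac k\sigma,\ 1-\frac k\sigma\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{kn} and \eqref{id3}, $Zk=k/\sigma$ and $Yk=-s-L/\sigma$. Since $\sigma=Q/k$, this gives $Z\sigma=-1$ and, by \eqref{id1}, $Y\sigma=1-z+2\sigma$. Now use $\theta=z-\sigma$ and $p=s-1-\sigma$.
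\end{proof}

\section{The sonic curve}
\subsection{The admissible region}
We work in $\mathcal R=\{L\ge0,\ k\le2\}\subset\Pi$.

\begin{lemma}\label{walls}
The following statements hold.
\begin{enumerate}
\item In $\mathcal R$ we have $\theta>0$ and $k>d$. The part of $\mathcal R$ over a compact subinterval of $(z_-,z_+)$ is compact.
\item If $L=0$ and $k\le2$, then $J>0$. If also $G\ge0$, then $VL>0$.
\item If $k=2$, then $L>0$, $J<0$ and $Vk<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{id1}, $(k+zs)\theta>zL\ge0$ and $k(1-z)\ge d$. Compactness follows from $Q/z<Q/\sigma=k\le2$.

(2) Here $(1+s)\theta=p<s-1$, so $\theta<(s-1)/(s+1)$. Since $6-k^2=2+4s-s^2$,
\[
\frac J\theta=s^2-(2+4s-s^2)\theta>\frac{2s(s-1)^2+2}{s+1}>0.
\]
Also $3\theta-p=k\theta$ and $N-2s\theta^2=\theta[s^2-(s^2+2s+2)\theta]>2\theta/(s+1)$. Therefore
\[
J-NG=(k+n)N-2sk\theta^2>0.
\]
Lemma \ref{YZ} gives $YL=2s\theta>0$ and $ZL=s+(1-\theta)k/\sigma>0$. The claim follows from \eqref{V2}.

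(3) Here $s=0$, $\sigma=n$, $p=G=-(1+n)$ and $\theta=z-Q/2>0$. Thus $L=\eta=1+n+\theta$ and $-J=-N\ge(1+n)(1+n+2\theta)$. By \eqref{V2},
\[
\frac\sigma Q\,Vs=GL-\frac{(2+n)N}{2(1+n)}\ge\theta-\frac{n(1+n)}2.
\]
This is positive, since \eqref{id1} gives $2\theta>z\eta>n(1+n)$.
\end{proof}

\subsection{Transversality}
The second inequality below is the genuine nonlinearity mentioned in the introduction.

\begin{proposition}\label{gnl}
At every point of $\mathcal R$ where $J=0$, we have $X_4J<0<X_0J$.
\end{proposition}
\begin{proof}
By Lemma \ref{walls}, $\ell=L/\theta>0$ and $0<s<2$. From \eqref{id2},
\begin{equation}\label{sonic}
s^2=\theta(\ell^2+2+4s-s^2),\qquad p=\theta(1+s-\ell),\qquad \eta=\theta(\ell-s).
\end{equation}
In particular $\theta<s/2$. Since $3\theta-p=L+k\theta$, the quantities
\[
H=\theta(s-k\theta)+(1-\theta)L,\qquad \Lambda=\frac H\sigma,\qquad \chi=\frac{2s(3\theta-p)}\Delta=\frac N{\theta\Delta}
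\]
are positive. As a polynomial in $(\theta,s,p)$, $J$ satisfies
\[
J_p=2L,\qquad J_s+J_p=2H,\qquad 2\theta J_\theta+sJ_s+2pJ_p=5J-N,
\]
and
\begin{equation}\label{Jtheta}
J_\theta=s^2-2(6-k^2)\theta-2(1+s)L.
\end{equation}
Lemma \ref{YZ} then gives, at our point,
\[
ZJ=\theta(\ell^2-2s\ell-6+k^2)-2k\Lambda,\qquad YJ=2L(\Lambda+\eta)-N.
\]

\noindent$\bullet$ The sign of $X_4J$: If $\ell\le2s$, then clearly $ZJ<0$. If $\ell>2s$, then $\theta<1/4$ by \eqref{sonic}, so $H>\theta\ell/2$. By \eqref{id1}, $k>z(\ell-s)>\sigma(\ell-s)$. Hence $2k\Lambda>\theta\ell(\ell-s)$, and again $ZJ<0$.

\smallskip
\noindent$\bullet$ The sign of $X_0J$: We have $X_0J=YJ-\theta\chi ZJ$ and $\Delta+ZJ=2\ell\eta-4p-2k\Lambda$. So we must show that
\[
I:=\frac{X_0J}{2\theta}=\ell(\Lambda+\eta)+\chi\,(k\Lambda+2p-\ell\eta)
\]
is positive. Note that $p\ge0$ implies $0<\sigma\le1-k$, and hence $s>1$ and $\Lambda>s\theta$.

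(1) The case $p\ge\theta$: Here $\eta\le0$ and $\Lambda+\eta>\theta\ell$, so both terms of $I$ are positive.

(2) The case $0\le p<\theta$: Here $\ell>s$, so $s^2>(2+4s)\theta\ge3s\theta+(4-s)p$. This says that $\chi<2$. Since $0<\eta\le\theta<\Lambda$, we get $I\ge\ell(\Lambda-\eta)>0$.

(3) The case $p<0$: Here $\ell>1+s$, and \eqref{sonic} gives
\[
\theta<\frac{s^2}{3+6s}<\frac13,\qquad |p|<\frac{s^2(\ell-1-s)}{\ell^2}\le\frac{s^2}{4(1+s)}<\frac13.
\]
Thus $\sigma<4/3$. Also $H=\theta(1+2s-3\theta)+(1-\theta)|p|\ge(1-\theta)\eta$, so $\Lambda\ge\eta/2$. Put $r=\ell+2>3+s$. As $p>-\eta$, we have $I>\eta(\frac32\ell-r\chi)$. By \eqref{sonic},
\[
r\chi=2s\Big(1+\frac{6-s(r-s)}{r^2-s^2-6}\Big)\le2s\Big(1+\frac{6-3s}{3+6s}\Big)=\frac{2s(3+s)}{1+2s}<\frac32(1+s).
\]
The last inequality is $2s^2-3s+3>0$. Hence $I>0$.
\end{proof}

\begin{lemma}\label{psi}
There is an analytic function $\psi$ on $(z_-,z_+)$, with graph in $\{L>0,\ k<2\}$, such that $J$ has the sign of $\psi(z)-y$ in $\mathcal R$. On this graph, $VJ$ has the sign of $G$.
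\end{lemma}
\begin{proof}
Fix $z$, and consider the subset $\{L>0,\ J<0\}$ of the half-line $\{k\le2\}$. By Lemma \ref{walls}, it contains the end $k=2$ and is bounded below. At each of its relative boundary points, $J=0$ and $L>0$. By Proposition \ref{gnl}, every point with $J=0$ and $L>0$ is the lower end of a component and is not an upper end. So there is exactly one such point $y=\psi(z)$. The implicit function theorem gives analyticity, and \eqref{V2} gives $VJ=QG\,X_0J$ there.
\end{proof}

We call the graph of $\psi$ the \emph{sonic curve}. Its points with $G=0$ are the \emph{singular points}. They are the only rest points of $V$ in $\mathcal R$.

\section{Singular points and barriers}
\subsection{The set $G=0$}
By \eqref{kn}, $\partial_yG=(2n-k)/(k+2n)$, and $k/n$ increases with $y$. On $G=0$ we have $n=(1-y)/2$, so
\begin{equation}\label{onG}
V=J\,\partial_y,\qquad \operatorname{sgn}\partial_yG=\operatorname{sgn}\big(\tfrac13-y\big)\qquad\text{on }G=0.
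\end{equation}
For fixed $z$, the set $\{G\ge0\}$ is therefore empty or a compact interval containing $y=1/3$, and $G$ vanishes only at its ends. A point of $\mathcal R$ with $G=0$ and $y\ge1/3$ will be called an \emph{upper point}. Put $\mathcal T=\{G\ge0,\ y\ge1/3\}$.

For fixed $(k,n)$, $F$ is a quadratic polynomial in $z$ with leading coefficient $12-3y$. The next lemma is proved in the Appendix.

\begin{lemma}\label{poly}
The following statements hold.
\begin{enumerate}
\item For $k=1-n$ and $0\le n\le1$, $F$ has two distinct real roots. The larger one, $\zeta_0(n)$, is analytic on $[0,1]$, with $\zeta_0(0)=1/9$ and
\[
\tfrac19+\tfrac23n\le\zeta_0<\tfrac13\big(1+n(1-n)^2\big)\quad\big(n\le\tfrac13\big),\qquad
\tfrac14\le\zeta_0\le\tfrac47\quad\big(n\ge\tfrac13\big).
\]
\item In $\mathcal T$, $F$ has two distinct real roots. If $\zeta(k,n)$ is the larger one, then $XF>0$ at every point of $\mathcal T$ where $z=\zeta$.
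\item Let $e=(z_e,y_e)$ be an upper point with $z_e\ge\zeta$ and $D>0$. Then $\max Q<1/9$. Moreover $XF>0$ and $F_\theta>0$ on the segment $\{y=y_e,\ Q(z)\ge Q(z_e)\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{side}
The following statements hold in $\mathcal R$.
\begin{enumerate}
\item If $1/3\le y\le1$, then $P>0$.
\item If $G=0$ and $J\le0$, then $z\ge\zeta_0(n)$, with equality exactly when $J=0$.
\item At a sonic point with $1/3\le y\le1$, we have $z>\zeta$ if $G>0$, and $F<0$ if $G<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $d\le0$, then $P\ge6z^2+d(1-d)=3z(1-z)>0$. The case $0<d\le y$ is clear. If $d>y$, then $k>d$ gives $n>d-y$, so
\[
P\ge6z^2-(d-y)\,d\,\big(1-\tfrac32d\big).
\]
This is positive if $d\ge2/3$. Otherwise $z>1/9$ and $d-y<1/3$, so $P>\frac2{27}-\frac1{18}>0$.

(2) Suppose that $G\ge0$ and $J\le0$. Then $p\ge n-kn/2>0$, so $0\le\ell=L/\theta<1+s$. By \eqref{id2} and \eqref{Jtheta},
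\[
J_\theta\le\theta\big(\ell^2-2(1+s)\ell-6+k^2\big)<0.
\]
If $G=0$, we thus have $F=-J\ge0$ and $F_\theta=-J_\theta>0$, which proves the claim.

(3) At a sonic point $F=PG$, which has the sign of $G$. Let $G>0$. Then $z=\theta+\sigma<(s+n)/2=1-y/2$, so $P_\theta=6-6z-3y>0$. Hence $F_\theta=P_\theta G-J_\theta>0$, and $z>\zeta$.
\end{proof}

\begin{lemma}\label{finite}
There are finitely many singular points, and none if $\Ma\ge2$.
\end{lemma}
\begin{proof}
By Lemma \ref{side} (2), a singular point is determined by a solution $n\in(0,1)$ of the analytic equation $Q(\zeta_0(n))=n(1-n)^2/2$. If this held on all of $[0,1]$, we would have $z_-=1/9$ and $z_+=\zeta_0(1)\le4/7$. But $z_-=1/9$ gives $z_+=2/3$.

If $\Ma\ge2$, then $\kappa\le11/169$. By \eqref{Q}, $Q(2/5)>1/9$, and $Q>2/27$ on $[1/4,4/7]$. By Lemma \ref{poly} (1) and (3), the first inequality excludes a singular point with $n\le1/3$. The second excludes $n\ge1/3$, because $n(1-n)^2/2\le2/27$.
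\end{proof}

\subsection{Horizontal barriers}

\begin{proposition}\label{barrier}
Let $e=(z_e,y_e)$ be an upper point.
\begin{enumerate}
\item If $J(e)\ge0$, the segment $\{y=y_e,\ z<z_e\}$ lies in $\mathcal T$, and $z<\zeta$ on it.
\item If $J(e)\le0$, then $F>0$ on the segment $\{y=y_e,\ z>z_e\}$.
\item If $J(e)=0$, then $\psi'(z_e)<0$.
\end{enumerate}
\end{proposition}
\begin{proof}
On the line $y=y_e$, $G$ has the sign of $Q(z_e)-Q(z)$. On the part of this line in $\mathcal T$, Lemma \ref{poly} (2) shows that $z-\zeta$ has positive derivative at each of its zeros.

(1) As $F(e)=-J(e)\le0$, we have $z_e\le\zeta$. Lemma \ref{poly} (1) gives $D(e)>0$. Since $Q$ is concave, $Q(z)<Q(z_e)$ for $z<z_e$. The claim follows.

(2) By Lemma \ref{side} (2), $z_e\ge\zeta$. If $D(e)\le0$, the segment lies in $\mathcal T$, so $z>\zeta$ on it. If $D(e)>0$, the line leaves $\mathcal T$ at $z_e$ and returns to it for good at some $z'>z_e$. By Lemma \ref{poly} (3), $F>0$ and $F_\theta>0$ on $(z_e,z']$. Thus $z>\zeta$ at $z'$, and hence beyond $z'$.

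(3) Here $z_e=\zeta$ and $D>0$, so $XF>0$ and $XG<0$. Therefore $XJ=P\,XG-XF<0$. Since $\partial_yJ<0$, we get $\psi'(z_e)<0$.
\end{proof}

\section{Existence of the profile}
\subsection{Monotone arcs}
The singular points divide $(z_-,z_+)$ into finitely many open intervals. Over each of them, $G$ has a fixed sign on the sonic curve. Define two subsets of $\mathcal R$ by
\[
\mathcal A=\{G>0,\ L>0,\ y<\psi(z)\},\qquad \mathcal B=\{G<0,\ k<2,\ y>\psi(z)\}.
\]
By \eqref{V}, both $z$ and $m_4$ increase along $V$ in $\mathcal A$, and both decrease in $\mathcal B$.

\begin{proposition}\label{arcs}
Let $(a,b)$ be one of these intervals. There is an orbit of $V$ in $\mathcal A$ or in $\mathcal B$ which is a graph $y=y(z)$ over $(a,b)$ and has the following properties.
\begin{enumerate}
\item If $e$ is a singular point over $a$ or $b$, the graph tends to $e$. If $e$ is an upper point, then $(z-z_e)(y(z)-y_e)\le0$ near $e$.
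\item If $b=z_+$, then $-2\le y(z)\le1$ near $z_+$.
\end{enumerate}
\end{proposition}
\begin{proof}
Steps 1 and 2 treat the case $G>0$ on the sonic arc, and Steps 3 and 4 the case $G<0$.

\smallskip
\noindent$\bullet$ {\bf Step 1.} Consider the forward orbit of $(z_0,\psi(z_0))$, where $z_0\in(a,b)$. It enters $\mathcal A$ by Lemma \ref{psi}. Let $e$ be an upper point with $J(e)\ge0$ and $z_0<z_e\le b$. We claim that, as long as the orbit stays in $\overline{\mathcal A}$,
\begin{equation}\label{bA}
y>y_e\quad\text{whenever }z\le z_e.
\end{equation}
The sonic arc over $[z_0,z_e)$ does not meet the line $y=y_e$, by Lemma \ref{side} (3) and Proposition \ref{barrier} (1). It lies above the line near $z_e$: this is clear if $J(e)>0$, and follows from Proposition \ref{barrier} (3) if $J(e)=0$. So the orbit starts above the line, with $z>\zeta$. While $y\ge y_e$, it lies in $\mathcal T$. It cannot reach $z=\zeta$, since such a point is either a rest point or has $VF=QG\,XF>0$. But $z\le\zeta$ on the line for $z\le z_e$. This proves \eqref{bA}.

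The orbit cannot reach $\partial\mathcal A$ while $z<b$. Indeed, $V$ points strictly inward on $L=0$ by Lemma \ref{walls}, on the sonic arc by Lemma \ref{psi}, and on $\{G=0,\ y<1/3\}$ by \eqref{onG}. Upper points are excluded by \eqref{bA}. Nor can $z$ tend to a limit less than $b$, since by compactness and monotonicity the orbit would tend to a rest point. Hence it is a graph over $[z_0,b)$.

\smallskip
\noindent$\bullet$ {\bf Step 2.} Let $z_0\to a$. Along a subsequence, the points of these orbits over a fixed $z\in(a,b)$ converge. By continuous dependence, the orbit of the limit point stays in $\overline{\mathcal A}$ while $a<z<b$. It satisfies $y\ge y_e$ for $z<z_e$, for every $e$ as in Step 1. It cannot touch $\partial\mathcal A$ over $(a,b)$. Just before a contact it would lie outside $\overline{\mathcal A}$ or, in the case of an upper point $e$, below $y=y_e$, because $Vy=J>0$ at $e$. As in Step 1, it is a graph over $(a,b)$.

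If $a>z_-$, then the monotonicity of $m_4$ on the approximating orbits gives
\[
m_4(a,\psi(a))\le m_4(z,y(z))\le m_4(z,\psi(z)).
\]
So $y(z)\to\psi(a)$ as $z\to a$. If the limit is an upper point, then $y(z)<\psi(z)<\psi(a)$ near $a$, by Proposition \ref{barrier} (3).

If $b<z_+$, the limit of the graph at $b$ has $G\ge0$ and $y\le\psi(b)$. When $\psi(b)<1/3$, the singular point is the lower end of $\{G\ge0\}$, so the limit is this point. When $\psi(b)\ge1/3$, we have $y(z)\ge\psi(b)$ by \eqref{bA}, with the same conclusion. This proves (1). Property (2) holds because $|y|<k+n<1$.

\smallskip
\noindent$\bullet$ {\bf Step 3.} Now let $G<0$ on the sonic arc. Consider the forward orbit of $(z_0,y_0)$, where $y_0=\max\{\psi(z_0),-1\}$. It enters $\mathcal B$, since $G<0$ and $k<2$ on $y=-1$. Let $e$ be an upper point with $J(e)\le0$ and $a\le z_e<z_0$. The sonic arc over $(z_e,z_0]$ does not meet $y=y_e$, by Lemma \ref{side} (3) and Proposition \ref{barrier} (2). It lies below this line near $z_e$, so $y_0<y_e$. On the line, $Vy=-F<0$ for $z>z_e$, and also at $e$ unless $e$ is a rest point. Thus, as long as the orbit stays in $\overline{\mathcal B}$,
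\begin{equation}\label{bB}
y<y_e\quad\text{whenever }z\ge z_e.
\end{equation}
The field points strictly into $\mathcal B$ on $k=2$, on the sonic arc and on $\{G=0,\ y<1/3\}$. As in Step 1, the orbit is a graph over $(a,z_0]$.

\smallskip
\noindent$\bullet$ {\bf Step 4.} Let $z_0\to b$. As in Step 2, we obtain an orbit in $\mathcal B$ which is a graph over $(a,b)$ and satisfies $y\le y_e$ for $z>z_e$.

If $b<z_+$, then $\psi(b)>-1$, so the starting points are eventually sonic. Hence $m_4(z,\psi(z))\le m_4(z,y(z))\le m_4(b,\psi(b))$, and $y(z)\to\psi(b)$. If the limit is an upper point, then $y(z)>\psi(z)>\psi(b)$ near $b$.

If $a>z_-$, let $e$ be the upper end of $\{G\ge0\}$ over $a$. The limit of the graph at $a$ has $G\le0$ and $\psi(a)\le y\le y_e$, so it is the singular point or $e$. If $e$ is not singular, then $Vy=J<0$ at $e$, and an orbit reaching $e$ has $y>y_e$ just before. This is excluded by \eqref{bB}. If $e$ is singular, \eqref{bB} gives the inequality in (1).

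Finally let $b=z_+$. As $z\to z_+$ on $y=1$, we have $(k,n)\to(1,0)$. Hence $L\to2z_+$, and both $F$ and $-J$ tend to $z_+(9z_+-1)>0$. On $y=-2$, we have $(k,n)\to(0,2)$ and $F\to(1-z_+)(4-18z_+)<0$. So near $z_+$ we have $\psi<1$, and $V$ points into the band $-2\le y\le1$. The approximating orbits start in this band, which proves (2).
\end{proof}

The arcs and the singular points together form a continuous graph in $\mathcal R$ over $(z_-,z_+)$. On each arc, the slope $W=dm_4/dz=u^4J/G$ is positive and analytic.

\begin{lemma}\label{C1}
At each singular point $e$, $W$ has the same finite positive limit from both sides.
\end{lemma}
\begin{proof}
Write $V=(V^1,V^2)$ in the coordinates $(z,m_4)$, with partial derivatives $\partial_1,\partial_2$. Let $\tau$ be the time of the flow. Along an orbit, $W=V^2/V^1$ solves
\[
\frac{dW}{d\tau}=\partial_1V^2+(\partial_2V^2-\partial_1V^1)W-(\partial_2V^1)W^2.
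\]
Let $R(W)$ be the right side with its coefficients evaluated at $e$. Proposition \ref{gnl} gives $R(0)>0$. Each adjacent arc tends to $e$ as $\tau\to+\infty$ or as $\tau\to-\infty$. We first find $W_0>0$ such that
\begin{equation}\label{W0}
R(W_0)<0,\qquad \liminf_{z\to z_e}W\le W_0\quad\text{on each side.}
\end{equation}
If $y_e<1/3$, then $\partial_2V^1>0$ by \eqref{onG}. Take $W_0$ so large that $dW/d\tau\le-cW^2$ near $e$ for $W\ge W_0$, with $c>0$. Then $W$ cannot stay in $[W_0,\infty)$ on a half-line of times.

If $y_e\ge1/3$, take $W_0=u^4P(e)$, the slope of $X$. Since $V^2-u^4PV^1=-u^3QF$, we have $R(W_0)=-u^4Q\,XF<0$. By Proposition \ref{arcs} (1) and the mean value theorem, $dy/dz\le0$ at points arbitrarily close to $e$ on each side. At these points $W\le u^4P$. This proves \eqref{W0}.

The polynomial $R$ has exactly one root $W_e$ in $(0,W_0)$. Fix a small $\epsilon>0$. Near $e$, $dW/d\tau$ is uniformly positive for $W\in[0,W_e-\epsilon]$ and uniformly negative for $W\in[W_e+\epsilon,W_0+\epsilon]$. If the arc tends to $e$ as $\tau\to+\infty$, then \eqref{W0} shows that eventually $|W-W_e|\le\epsilon$. Suppose it does so as $\tau\to-\infty$. A value below $W_e-\epsilon$ near $e$ would force $W=0$ at an earlier time. A value above $W_e+\epsilon$ would force $W\ge W_0+\epsilon$ at all sufficiently early times. Both are impossible, so $W\to W_e$.
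\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{C1}, the graph is $C^1$ and $dm_4/dz>0$ on all of $(z_-,z_+)$. Its states lie in $\Omega$ by Lemma \ref{walls} (1). Define $x$ by $dx=dm_4/(\nu u^2Q)$. Then $z$ is a $C^1$ function of $x$ with positive derivative. Since $\omega$ vanishes on the graph, both equations \eqref{ode} hold.

It remains to examine the ends. Near $z_-$ we have $d<k\le2$, with $d$ bounded below by a positive constant. So $n\to0$, $y$ is bounded, and $\liminf(y-d)\ge0$. Near $z_+$ we have $d<0$ and $-2\le y\le1$. By \eqref{m45},
\[
m_4-m_4^\pm=u_\pm^4\big[6z^2+d(y-d)+o(1)\big](z-z_\pm).
\]
The bracket is bounded. Its lower limit is at least $6z_-^2$ at $z_-$, and at least $3z_+(1-z_+)$ at $z_+$. Hence, near each end,
\[
|m_4-m_4^\pm|\asymp|z-z_\pm|\asymp Q\asymp\frac{dm_4}{dx}.
\]
It follows that $x$ ranges over $\mathbb R$ and that $z\to z_\pm$ exponentially. As $k$ and $n$ are bounded, \eqref{Q} and \eqref{m45} give (1) and (2). The solution is analytic away from the singular points, so (3) follows from Lemma \ref{finite}. \qed

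\section{Appendix}
\subsection{Proof of Lemma \ref{poly}}
Put $w=1-y$, so that $G=w-2n$. Then $F=Az^2-Bz+C$, where
\begin{gather*}
A=9+3w,\qquad B=B_0-5n(w-n)^2,\qquad B_0=1+3w+n(7-2w+5n),\\
C=n\big[4k+n-\tfrac12k^2(7-w^2+2n^2)\big].
\end{gather*}
Let $\delta=B^2-4AC$. Differentiating $F$ with \eqref{kn}, we find $XF=(1+z)F_\theta+D(\alpha D-\gamma)$, where
\[
\alpha=\frac6k+\frac2{k+2n}-\frac{10}3,\qquad \gamma=\frac{11}3-w^2+2n^2+n\Big(8k-\frac{10}3k^2\Big).
\]
Put $\xi=\frac32n-w$, so that $k+n/2=1+\xi$. By convexity of $1/k$, and since $8k-\frac{10}3k^2\le4.8$,
\begin{equation}\label{ag}
\alpha\ge\frac8{1+\xi}-\frac{10}3,\qquad \gamma\le\frac{11}3+4.8n+2n^2-w^2.
\end{equation}
In parts (2) and (3) we will have $0\le w\le2/3$ and $\xi\le1/4$. Then $\alpha,\gamma>0$, and
\begin{equation}\label{XF}
XF\ge(1+z)F_\theta-\frac{\gamma^2}{4\alpha}.
\end{equation}

(1) For $w=2n$, we have $A=9+6n$, $B=1+13n+n^2-5n^3$ and
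\[
\delta=(1+n)^2(1+6n+2n^2+n^4).
\]
On $[0,1]$, $1+3.5n\le\sqrt\delta\le(1+n)(1.2+2n)$. Therefore
\[
\frac{2+16.5n+n^2-5n^3}{18+12n}\le\zeta_0\le\frac{2.2+16.2n+3n^2-5n^3}{18+12n}.
\]
For $n\le1/3$, the stated lower bound follows from $7n+5n^2\le19/6$. The upper bound follows from $(1-n)^2\ge4/9$ and $3.8-9.54n-1.23n^2>0$. For $n\ge1/3$, the lower bound follows from $2+12.5n\ge4.5+3n$. The upper bound follows from $56.6-65.4n-21n^2+35n^3\ge0$, and this polynomial decreases on $[0,1]$ to $5.2$.

\smallskip
(2) In $\mathcal T$ we have $0<2n\le w\le2/3$ and $k\le1$. Since $w^2-2n^2\le2(w-n)^2$,
\[
C\le C_0-\tfrac52n(w-n)^2,\qquad C_0=n\big(\tfrac12+3w-2n\big).
\]
Also $A-B_0\ge8-n(7+n)>4.8$. Hence $\delta\ge B_0^2-4AC_0+48n(w-n)^2$, where
\[
B_0^2-4AC_0=(1+3w)^2-n(4+76w+48w^2)+n^2\big[82+54w+(7-2w+5n)^2\big].
\]
We have $(7-2w+5n)^2\ge49-28w+56n$ and $6w-4n\ge6w^2$. With $r=n/w\le1/2$, we obtain
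\begin{align*}
\delta-1&\ge6w-4n+9w^2-76wn+n^2(131-70w+104n)\\
&\ge w^2\big[15-76r+131r^2-\tfrac23r^2(70-104r)\big]\\
&\ge w^2(15-76r+84r^2+69r^3)\ \ge\ w^2(15-93.25r+153r^2)>0.
\end{align*}
In the last line we used $r^3\ge r^2-r/4$. At $z=\zeta$, it follows that $F_\theta=\sqrt\delta\ge1$ and $z\ge(2+3w)/(18+6w)\ge1/9$.

Since $\xi\le-n/2$, \eqref{ag} gives $\alpha\ge\frac{14}3+4n$ and $\gamma\le\frac{11}3+4.8n-2n^2\le4+3.2n$. As $n\le1/3$, we get $\gamma^2\le16+30n<\frac{40}9\alpha$. Now \eqref{XF} gives $XF>0$.

\smallskip
(3) Let $n_e\le1/3$ be the value of $n$ at $e$. By (1), $z_e\ge\frac19+\frac23n_e$. Thus
\[
0<Q'(z_e)\le\frac{\frac23-n_e-2n_e^2+n_e^3}{\frac{10}9+\frac23n_e}\le\frac35(1-2n_e).
\]
Since $Q''<-2$,
\[
\max Q\le Q(z_e)+\tfrac14Q'(z_e)^2\le0.09+0.14n_e-0.47n_e^2<\tfrac19.
\]
On the segment we have $z\ge z_e$ and $n\ge n_e$, so $k(k+2n)\ge1-n_e^2\ge8/9$. Hence $dn/dz=2Q'/(k(k+2n))\le3/2$, and $z\ge\frac19+\frac23n$ throughout.

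The bound $k^2n<2/9$, with $k\ge n+1/3$, gives $n<1/2$. It also gives $\xi\le1/4$. Otherwise $n>1/6$ and $k>\frac54-\frac n2$, so that $k^2n>49/216>2/9$. Since $G\le0$ on the segment, we conclude that $-n/2\le\xi\le1/4$. Moreover
\[
F_\theta\ge2A\big(\tfrac19+\tfrac23n\big)-B_0=1+\tfrac32n+4n^2+\xi\big(\tfrac73-6n\big)=:\phi,
\]
and $\gamma^2\le\Gamma:=13.45+35.2n+37.8n^2+21.2n^3$. By \eqref{ag} and \eqref{XF}, both claims follow if
\[
\Big(\frac{10}9+\frac23n\Big)\phi-\frac{3(1+\xi)}{4(14-10\xi)}\,\Gamma>0.
\]
The left side is concave in $\xi$, so we check the two endpoints. At $\xi=1/4$, we have $\phi=\frac{19}{12}+4n^2$, and the coefficient of $\Gamma$ is $15/184$. The left side is then at least $0.66-1.82n+1.36n^2>0$. At $\xi=-n/2$, we have $\phi=1+\frac n3+7n^2$, and the coefficient is at most $3/56$. The left side is then at least $0.39-0.85n+5.9n^2>0$. \qed

\subsection{Proof of Proposition \ref{nogo}}
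Normalize $m_1=m_2=1$ as before. Put $\varepsilon=1-u$, $q=-\rho c_3$ and $r=\rho c_4$. Then $\varepsilon_-=(1+3\Ma^2)^{-1}$, $T=u\varepsilon$, and $q=(\varepsilon-\varepsilon_-)(1-2\varepsilon-2\varepsilon_-)$. The linear combinations of moments $\mu_j=\int v(v-1)^jf\,dv$ satisfy
\begin{gather*}
\mu_3=2\varepsilon^3+r-(1-4\varepsilon)q,\qquad
\mu_4=3\varepsilon^2(1-4\varepsilon+2\varepsilon^2)+(1-5\varepsilon)r-6\varepsilon q+\rho c_5,\\
\frac{d\mu_3}{dx}=\nu q,\qquad \frac{d\mu_4}{dx}=-\nu(r+4\varepsilon q).
\end{gather*}
Let $\tilde r=\mu_4-\mu_4^-$ and $\tilde q=\tilde r-(\mu_3-\mu_3^-)$. Take a neighborhood of $m^-$ in which \eqref{lip} holds and $\varepsilon<2\varepsilon_-$. For small $\varepsilon_-$, we have there
\[
|\tilde r-r|+|\tilde q-q|\le C_\lambda\sqrt{\varepsilon_-}\,(|q|+|r|).
\]
If $\Ma$ is large in terms of $\lambda$, it follows that
\[
\frac1{2\nu}\frac d{dx}(\tilde q^2+\tilde r^2)=-(q^2+qr+r^2)+O(\sqrt{\varepsilon_-})(q^2+r^2)\le0.
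\]
Since $\tilde q^2+\tilde r^2\to0$ as $x\to-\infty$, it vanishes on the maximal half-line on which the solution stays in the neighborhood. There $q=r=0$, so $m=m^-$. By continuity this half-line is $\mathbb R$. \qed

\end{document}
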